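\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\VV}{\mathrm V}
\title{Wolke's approximation problem for \(\sigma(n)/n\):\\
an exponent of \(11/16\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\sigma(n)\) be the sum of the divisors of \(n\).
Wolke's problem asks how closely a given real number \(\beta>1\) can be
approximated by \(\sigma(n)/n\). We show that for every \(\beta>1\) and
every large \(N\) there is a squarefree \(n\leq N\) with
\[
 0<\beta-\frac{\sigma(n)}n<N^{-11/16+\varepsilon}.
\]
We use the Riemann hypothesis, a proof of which was announced in
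November 2026, and we use it only through Selberg's mean-square bound
for primes in short intervals. The greedy algorithm obtains the exponent
\(1/2\) from the Riemann hypothesis. Our result also holds for
\(n/\varphi(n)\) and for sums of reciprocals of distinct primes.
The expected exponent \(1\) remains open.
\end{abstract}

\section{Introduction and results}

Call \(c>0\) \emph{admissible} if, for every real \(\beta>1\), the
inequality
\[
 0<\left|\frac{\sigma(n)}n-\beta\right|<n^{-c}
\]
has infinitely many solutions. For \(\beta=u/v\) the middle term is zero
or at least \(1/(vn)\), so no \(c>1\) is admissible.

Wolke \cite{Wolke} approached \(\beta\) by choosing the prime factors of
\(n\) greedily. If consecutive primes near \(x\) differ by
\(O(x^{\Gamma})\), his method makes every \(c<1-\Gamma\) admissible; see
Alkan, Ford, and Zaharescu \cite{AFZ} for this formulation and for
generalizations. The theorem of Baker, Harman, and Pintz \cite{BHP}
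then gives \(c<0.475\), and the Riemann hypothesis gives \(c<1/2\).
Cram\'er's conjecture would give every \(c<1\).

One can do better by keeping several candidates for the next prime and
discarding those that lead into a long prime gap. Matom\"aki
\cite{Mat} used such branching to construct prime-representing
functions. Harman \cite{Harman} applied it to the present problem and
reached \(0.52\), and J\"arviniemi \cite{Jar} raised this to \(0.55\).
Both values are independent of the Riemann hypothesis. The comparison of
a set of candidates with an exceptional set of short intervals is
familiar from the work of Montgomery and Vaughan \cite{MV} on gaps
between Goldbach numbers.

We carry a large family of approximations through all stages of the
construction, and extend many of its members at once. The extra
candidates are useful only if they call for primes in different short
intervals. Our main task is to prove that enough of them do.

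Let \(\VV\) denote the assertion that, for every \(\varepsilon>0\),
\begin{equation}\label{eq:V}
 \int_X^{2X}|\psi(t+H)-\psi(t)-H|^2\,dt
 \ll_\varepsilon HX^{1+\varepsilon}
 \qquad(1\leq H\leq X^{1/3}),
\end{equation}
where \(\psi\) is Chebyshev's function. Let \(F\) be a positive, twice
continuously differentiable function on \([2,\infty)\) such that
\begin{equation}\label{eq:F}
 F(t)=\frac1t+O(t^{-2}),\qquad
 F'(t)=-\frac1{t^2}+O(t^{-3}),\qquad
 F''(t)=\frac2{t^3}+O(t^{-4}).
\end{equation}
For squarefree \(n\), put \(f(n)=\sum_{p\mid n}F(p)\).

\begin{theorem}[Approximation by additive functions]\label{thm:main}
Assume \(\VV\). Fix \(F\) as above, a compact set
\(K\subset(0,\infty)\), and numbers \(w\geq2\) and \(\varepsilon>0\).
For all sufficiently large \(N\) and all \(\tau\in K\), there are at
least \(N^{33/136-\varepsilon}\) squarefree integers \(n\leq N\),
with no prime factor up to \(w\), such that
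\begin{equation}\label{eq:main}
 0<\tau-f(n)<N^{-11/16+\varepsilon}.
\end{equation}
\end{theorem}

By the work of Selberg \cite{Selberg}, in the form given by Saffari and
Vaughan \cite{SV}, the Riemann hypothesis implies that the integral in
\eqref{eq:V} is \(O(HX\log^2(2X/H))\) for \(1\leq H\leq X\).
A proof of the Riemann hypothesis was announced by Alp\"oge
\cite{Alpoge}, and a written account has been given by Liu
\cite[Theorem~1.1]{Liu}. We have not verified that proof.

\begin{corollary}[Application of the Riemann hypothesis]\label{cor:main}
The Riemann hypothesis \cite{Alpoge,Liu} has the following consequences,
for every \(\varepsilon>0\).
\begin{enumerate}
\item[\textup{(i)}] For every \(\beta>1\) and all large \(N\), some odd
squarefree \(n\leq N\) satisfies
\[
 0<\beta-\frac{\sigma(n)}n<N^{-11/16+\varepsilon}.
\]
The threshold for \(N\) is uniform on compact subsets of
\((1,\infty)\). In particular, every \(c<11/16\) is admissible.
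\item[\textup{(ii)}] The same approximation holds with
\(n/\varphi(n)\) in place of \(\sigma(n)/n\). It holds with
\(\sum_{p\mid n}1/p\) for every \(\beta>0\).
\item[\textup{(iii)}] There are infinitely many odd squarefree \(n\)
with \(0<2n-\sigma(n)<n^{5/16+\varepsilon}\).
\end{enumerate}
\end{corollary}

These results fall short of a full solution of Wolke's problem, which
would replace \(11/16=0.6875\) by \(1\). Section~\ref{sec:comparison}
describes where the argument loses.

\section{Remainders, targets, and windows}

From now on \(F\), \(K\), and \(w\) are fixed, \(\tau\in K\), and \(y\)
is large. Implied constants may depend on \(F\), \(K\), \(w\), on fixed
exponents, and on the bounded number of steps in the construction.
They do not depend on \(y\) or \(\tau\).

By \eqref{eq:F}, the function \(F\) decreases strictly to zero on some
half-line \([t_*,\infty)\). We write \(F^{-1}\) for its inverse there.
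The \emph{remainder} and the \emph{target} of a squarefree integer
\(n\) are
\[
 \delta(n)=\tau-f(n),\qquad x(n)=F^{-1}(\delta(n)),
\]
the latter being defined when \(0<\delta(n)\leq F(t_*)\).
For a prime \(p\nmid n\) we have
\begin{equation}\label{eq:child}
 \delta(np)=F(x(n))-F(p).
\end{equation}
Thus a prime slightly above the target leaves a small positive
remainder. If two integers \(n,n'\) have remainders \(\asymp1/y\), then
their targets are \(\asymp y\), and the mean value theorem gives
\begin{equation}\label{eq:scale}
 |x(n)-x(n')|\asymp y^2|\delta(n)-\delta(n')|.
\end{equation}

A \emph{family at scale \(y\)} is a set of squarefree integers with no
prime factor up to \(w\), whose targets are \(\asymp y\) and differ
pairwise by at least \(y^{1/3}\).

\subsection{The starting family}

We begin with the greedy construction. The exponent \(11\) in the next
lemma will have no effect on the final result.

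\begin{lemma}\label{lem:start}
There is a family at scale \(y\) with \(\gg y^{2/3}/\log y\) members,
each of size \(O(y^{11})\).
\end{lemma}

\begin{proof}
Fix a large prime \(q_0>\max(w,t_*)\), and put \(\tau'=\tau-1/y\).
Let \(m\) be the product of the longest run of consecutive primes,
starting at \(q_0\) and possibly empty, for which \(f(m)<\tau'\).
Let \(q\) be the next prime after this run, with \(q=q_0\) if it is
empty. Since \(\sum_pF(p)\) diverges, we have \(m\ll1\). Moreover
\(0<\tau'-f(m)\leq F(q)\), so that
\[
 t_0=F^{-1}(\tau'-f(m))\geq q.
\]

As long as \(t_k<y\), let \(p_k\) be the least prime greater than
\(t_k\), and define \(t_{k+1}=F^{-1}(F(t_k)-F(p_k))\).
By Ingham's theorem \cite{Ingham}, the interval \((t,t+t^{2/3}]\)
contains a prime for all large \(t\). If \(q_0\) is large enough, it
follows that \(F(t_{k+1})\leq2t_k^{-4/3}\), and hence that
\[
 t_{k+1}\geq t_k^{5/4}>p_k.
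\]
The primes \(p_k\) are therefore distinct and greater than \(q\), and
the process stops at an index \(\ell\) with \(t_\ell\geq y\).
Put \(m_0=mp_0\cdots p_{\ell-1}\). As \(p_k\leq t_k^2\), we obtain
\[
 m_0\ll y^{2(1+4/5+(4/5)^2+\cdots)}=y^{10},
 \qquad
 \frac1y<\delta(m_0)=\frac1y+F(t_\ell)<\frac3y.
\]

All prime factors of \(m_0\) are below \(2y\). For each prime
\(p\in(4y,8y]\), the integer \(m_0p\) is thus squarefree, and its
remainder is \(\asymp1/y\) because \(F(p)<1/(3y)\).
By \eqref{eq:F} and \eqref{eq:scale},
\[
 |x(m_0p)-x(m_0p')|\asymp|p-p'|.
\]
There are \(\gg y/\log y\) such primes, and an interval of length
\(2y^{1/3}\) contains \(O(y^{1/3})\) of the corresponding targets.
A maximal \(y^{1/3}\)-separated set of these targets gives the family.
\end{proof}

\subsection{Windows with few primes}

Fix \(0<g<1/3\), and put \(G=y^g\). The \emph{window} of a real number
\(x\asymp y\) is
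\[
 W(x)=(x+G,\,x+3G].
\]
We call \(x\) \emph{poor} if \(W(x)\) contains fewer than
\(G/(4\log y)\) primes. The following lemma is the only place where
\(\VV\) is used.

\begin{lemma}\label{lem:poor}
Assume \(\VV\). For every \(\varepsilon>0\), a family at scale \(y\) has
\(O_\varepsilon(y^{1-2g+\varepsilon})\) members with poor targets.
\end{lemma}

\begin{proof}
For each \(k\geq2\), consecutive \(k\)th powers of size \(\asymp y\)
are \(\gg y^{1/2}\) apart. The proper prime powers in a window
therefore have total von Mangoldt weight \(O(\log^2y)\).
If \(x\) is poor and \(t\in[x+G,x+2G]\), then \((t,t+G]\subset W(x)\),
and so
\[
 \psi(t+G)-\psi(t)\leq G/2.
\]
The integral of \(|\psi(t+G)-\psi(t)-G|^2\) over \([x+G,x+2G]\) is thus
at least \(G^3/4\). These intervals are disjoint for different members,
since \(G<y^{1/3}\). They lie in a bounded number of dyadic ranges with
\(X\asymp y\). By \eqref{eq:V}, their number is
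\(O_\varepsilon(Gy^{1+\varepsilon}/G^3)\).
\end{proof}

\section{The spacing estimate}\label{sec:spacing}

By \eqref{eq:child}, a member with target \(x\) produces remainders of
the form \(F(x)-F(u)\) with \(u\in W(x)\). We now bound the number of
near-coincidences among them. This amounts to counting integer points
close to a curve. We show that the points are collinear and then bound
their number on the line by curvature, in the manner of Jarn\'ik
\cite{Jarnik} and of Huxley and Sargos \cite{HS}. A single pair of
targets may have many coincidences, but only when the square of their
ratio is close to a rational number of small height. The separation of
the targets allows us to sum over these rationals.

\begin{lemma}\label{lem:spacing}
Fix \(0<g<1/3\), and put \(G=y^g\) and \(\rho=Gy^{-3}\).
Let \(x_1,\dots,x_P\asymp y\) be real numbers that differ pairwise by
at least \(y^{1/3}\). Let \(R_{ij}\) be the number of integer pairs
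\((u,v)\in W(x_i)\times W(x_j)\) with
\begin{equation}\label{eq:collision}
 \bigl|\bigl(F(x_i)-F(u)\bigr)-\bigl(F(x_j)-F(v)\bigr)\bigr|\leq\rho.
\end{equation}
Then, for every \(i\),
\begin{equation}\label{eq:spacing}
 \sum_{j=1}^PR_{ij}\ll P+G\log y.
\end{equation}
\end{lemma}

\begin{proof}
Distinct integers \(u,v\asymp y\) satisfy \(|F(u)-F(v)|\gg y^{-2}\),
whereas \(\rho=o(y^{-2})\). Hence \(R_{ii}\leq2G+1\).
The indices with \(R_{ij}\leq2\) contribute at most \(2P\).
It remains to consider \(j\neq i\) with \(R=R_{ij}\geq3\). Write
\[
 x=x_i,\qquad z=x_j,\qquad s=(z/x)^2\asymp1.
\]
For \(t\in W(x)\), condition \eqref{eq:F} gives
\begin{equation}\label{eq:derivatives}
 F'(t)=-x^{-2}\bigl(1+O(G/y)\bigr),\qquad
 F''(t)=2x^{-3}\bigl(1+O(G/y)\bigr),
\end{equation}
and the same formulas hold on \(W(z)\) with \(z\) in place of \(x\).

\paragraph{The solutions are collinear.}
Let \((u,v)\) and \((u+h,v+k)\) be distinct solutions of
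\eqref{eq:collision}. Then
\[
 \bigl|\bigl(F(u+h)-F(u)\bigr)-\bigl(F(v+k)-F(v)\bigr)\bigr|\leq2\rho.
\]
Apply the mean value theorem and \eqref{eq:derivatives}, and multiply
by \(z^2\). Since \(|h|+|k|\geq1\), the result is
\[
 k-sh=O\bigl((|h|+|k|)G/y\bigr).
\]
As \(G/y=o(1)\), this forces \(|k|\ll|h|\). In particular \(h\neq0\),
and \(k/h=s+O(G/y)\).

Two different fractions with denominators at most \(2G\) are at least
\(1/(4G^2)\) apart. On the other hand \(G/y=o(G^{-2})\), because
\(g<1/3\). So all pairs of solutions give the same fraction \(k/h\).
The solutions lie on a line of slope \(b/a\), where \(a,b\) are coprime
positive integers and
\begin{equation}\label{eq:slope}
 \frac ba=\Bigl(\frac zx\Bigr)^2+O(G/y).
\end{equation}

For fixed \(i\), the pair \((a,b)\) determines \(z\) up to
\(O(G)=o(y^{1/3})\), and therefore determines \(j\).
Furthermore \(|s-1|\asymp|x-z|/y\) and \(G=o(|x-z|)\).
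It follows from \eqref{eq:slope} that \(a\neq b\) and
\begin{equation}\label{eq:distance}
 \frac{|a-b|}a\asymp\frac{|x-z|}y.
\end{equation}

\paragraph{Counting on the line.}
Fix one solution \((u_0,v_0)\). Every solution has the form
\((u_0+a\ell,v_0+b\ell)\) with \(\ell\in\mathbb Z\).
For real \(\ell\) between the least and the greatest of these
parameters, put
\[
 \Phi(\ell)=F(u_0+a\ell)-F(v_0+b\ell).
\]
By \eqref{eq:slope}, we have
\(b^2=a^2z^4x^{-4}\bigl(1+O(G/y)\bigr)\).
Hence \eqref{eq:derivatives} yields
\[
 \Phi''(\ell)
 =\frac{2a^2}{x^3}-\frac{2b^2}{z^3}+O\Bigl(\frac{a^2G}{y^4}\Bigr)
 =\frac{2a^2(x-z)}{x^4}+O\Bigl(\frac{a^2G}{y^4}\Bigr).
\]
The main term dominates, and \eqref{eq:distance} gives
\begin{equation}\label{eq:curvature}
 |\Phi''(\ell)|\asymp a|a-b|\,y^{-3}.
\end{equation}

At each of the \(R\) parameters, \(\Phi\) is within \(\rho\) of the
constant \(F(x)-F(z)\). Let \(\ell_1<\ell_2<\ell_3\) be the first, a
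middle, and the last parameter. Both \(\ell_2-\ell_1\) and
\(\ell_3-\ell_2\) are at least \(\lfloor(R-1)/2\rfloor\geq R/4\).
The second divided difference of \(\Phi\) at these points has absolute
value at most
\[
 \frac{2\rho}{(\ell_2-\ell_1)(\ell_3-\ell_2)}\leq\frac{32\rho}{R^2}.
\]
It also equals \(\Phi''(\xi)/2\) for some \(\xi\in(\ell_1,\ell_3)\).
Comparison with \eqref{eq:curvature} shows that
\begin{equation}\label{eq:R}
 R\ll\Bigl(\frac G{a|a-b|}\Bigr)^{1/2}.
\end{equation}

\paragraph{Summing over the slopes.}
Put \(d=|a-b|\geq1\). Since \(R\geq3\), inequality \eqref{eq:R} implies
\(ad\ll G\). Each pair \((a,d)\) arises from at most two pairs
\((a,b)\), and hence from at most two indices \(j\).
The indices under consideration therefore contribute
\[
 \ll\sum_{a\ll G}\ \sum_{d\ll G/a}\Bigl(\frac G{ad}\Bigr)^{1/2}
 \ll\sum_{a\ll G}\frac Ga\ll G\log y.
\]
This completes the proof of \eqref{eq:spacing}.
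\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Adjoining one prime}

\begin{lemma}\label{lem:step}
Assume \(\VV\). Fix \(0<g<1/3\) and \(\alpha>1-2g\).
Suppose that a family at scale \(y\) has at least \(y^\alpha\) members,
all at most \(M\), where \(M\ll y^{13}\).
Then there is a family at scale \(Y=y^{2-g}\) with
\(\gg y^{2g}/\log^3y\) members, each of size \(O(My)\).
\end{lemma}

\begin{proof}
Keep the notation \(G=y^g\) and \(\rho=Gy^{-3}\).
By Lemma~\ref{lem:poor}, at least \(y^\alpha/2\) members have targets
that are not poor. Since \(\alpha>1-2g>g\), we can select
\(P=\lceil G\rceil\) of them. Call them \(n_1,\dots,n_P\), and let
\(x_1,\dots,x_P\) be their targets.

Let \(\mathcal C\) be the set of pairs \((i,p)\) in which \(p\) is a
prime in \(W(x_i)\) that does not divide \(n_i\).
As \(n_i\ll y^{13}\), only \(O(1)\) primes in \(W(x_i)\) divide
\(n_i\). Thus
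\[
 |\mathcal C|\gg G^2/\log y.
\]
For \((i,p)\in\mathcal C\), the integer \(n_ip\) is squarefree, has no
prime factor up to \(w\), and is \(O(My)\). By \eqref{eq:child},
\[
 \delta(n_ip)=F(x_i)-F(p)\asymp G/y^2=1/Y.
\]

For \(k\in\mathbb Z\), let \(r_k\) count the pairs in \(\mathcal C\)
with \(k\rho\leq\delta(n_ip)<(k+1)\rho\).
Two pairs counted by the same \(r_k\) give a solution of
\eqref{eq:collision}. Lemma~\ref{lem:spacing} therefore shows that
\[
 \sum_kr_k^2\leq\sum_{i,j}R_{ij}\ll G^2\log y.
\]
By the Cauchy--Schwarz inequality,
\[
 \#\{k:r_k>0\}\geq\frac{|\mathcal C|^2}{\sum_kr_k^2}
 \gg\frac{G^2}{\log^3y}.
\]

Retain the indices \(k\) of the more frequent parity, and choose one
integer \(n_ip\) for each of them. The chosen remainders differ
pairwise by at least \(\rho\). By \eqref{eq:scale} at scale \(Y\), the
targets differ by
\[
 \gg\rho Y^2=y^{1-g}=Y^{1/3}y^{(1-2g)/3}.
\]
This exceeds \(Y^{1/3}\) for large \(y\), so the chosen integers form a
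family at scale \(Y\).
\end{proof}

\subsection{Alternating two window lengths}

The family produced by Lemma~\ref{lem:step} has at least
\(Y^{\alpha'}\) members for every fixed \(\alpha'<2g/(2-g)\).
It is large enough for a further step with exponent \(g'\) whenever
\begin{equation}\label{eq:follow}
 1-2g'<\frac{2g}{2-g}.
\end{equation}
Fix \(0<\eta\leq1/200\), and put
\[
 g_1=\frac13-\eta,\qquad g_2=\frac3{10}+\eta.
\]
Both lie in \((0,1/3)\), and each may follow the other, because
\begin{align}
 \frac{2g_1}{2-g_1}
 &=\frac25-\frac{36\eta}{5(5+3\eta)}>\frac25-2\eta=1-2g_2,
 \label{eq:first}\\
 \frac{2g_2}{2-g_2}
 &>\frac6{17}>\frac13+2\eta=1-2g_1.
 \label{eq:second}
\end{align}

Fix an integer \(J\geq1\). Start from the family of
Lemma~\ref{lem:start} at scale \(y_0=y\), which is large enough for a
step with exponent \(g_1\), since \(2/3>1-2g_1\).
Apply Lemma~\ref{lem:step} a total of \(2J\) times, with the exponents
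\(g_1,g_2,g_1,g_2,\dots\). Writing
\[
 Q=(2-g_1)(2-g_2),\qquad \kappa=\frac{3-g_1}{Q-1},
\]
we obtain families at the scales
\[
 y_{2k}=y^{Q^k},\qquad y_{2k+1}=y^{(2-g_1)Q^k}.
\]
The members at scale \(y_j\) are \(O(y^{11}y_0\cdots y_{j-1})\).
Since \(y_{i+1}\geq y_i^{5/3}\), we have
\(y_0\cdots y_{j-1}\leq y_j^{3/2}\). The size condition
\(M\ll y_j^{13}\) in Lemma~\ref{lem:step} is thus satisfied at every
step.

As \(y_{2k}y_{2k+1}=y^{(3-g_1)Q^k}\), each member \(n\) of the last
family satisfies
\begin{equation}\label{eq:last}
 n\ll y^{11+\kappa Q^J},\qquad
 \delta(n)\asymp1/y_{2J}.
\end{equation}
By \eqref{eq:second}, this family has at least \(y_{2J}^{6/17}\)
members.

Given a large \(N\), define \(y\) by \(N=y^{12+\kappa Q^J}\).
Then \eqref{eq:last} gives \(n\leq N\), and
\[
 y_{2J}=N^\gamma,\qquad \gamma=\frac1{\kappa+12Q^{-J}}.
\]
As \(\eta\to0\), we have
\[
 Q\to\frac53\cdot\frac{17}{10}=\frac{17}6,
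 \qquad
 \kappa\to\frac{8/3}{11/6}=\frac{16}{11}.
\]
Choose \(\eta\) small and \(J\) large, in terms of \(\varepsilon\)
alone, so that \(\gamma>11/16-\varepsilon/2\).
For large \(N\), every member of the last family then satisfies
\eqref{eq:main}. Their number is at least
\(N^{6\gamma/17}\geq N^{33/136-\varepsilon}\).
Theorem~\ref{thm:main} follows.

\subsection{Deduction of Corollary~\ref{cor:main}}

The Riemann hypothesis implies \(\VV\), as recalled in the
introduction. Each of the functions
\[
 \log(1+1/t),\qquad -\log(1-1/t),\qquad 1/t
\]
satisfies \eqref{eq:F}. On squarefree \(n\), the corresponding values
of \(f(n)\) are \(\log(\sigma(n)/n)\), \(\log(n/\varphi(n))\), and
\(\sum_{p\mid n}1/p\). Apply Theorem~\ref{thm:main} with \(w=2\) and
with \(\varepsilon/2\) in place of \(\varepsilon\).
Take \(\tau=\log\beta\) in the first two cases and \(\tau=\beta\) in
the third. In the first two cases,
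\[
 0<\beta-e^{f(n)}\leq\beta\,(\tau-f(n)).
\]
This gives the inequalities in (i) and (ii). The errors are positive
and tend to zero as \(N\to\infty\), so infinitely many different \(n\)
occur. Since \(n\leq N\), every \(c<11/16\) is admissible.
Taking \(\beta=2\) and multiplying by \(n\) gives (iii).

\section{Comparison with other choices of family}\label{sec:comparison}

If the same window exponent \(g\) is used at every step, the computation
leading to \eqref{eq:last} gives the approximation exponent \(1-g\).
Lemma~\ref{lem:poor} permits this when the family at scale \(y\) has
\(y^\alpha\) members with \(\alpha>1-2g\). The table records the
limiting values of \(\alpha\) and of the final exponent for several
ways of forming the family.

\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
Family & \(\alpha\) & Exponent & Decimal value\\
\midrule
A single integer & \(0\) & \(1/2\) & \(0.5\)\\
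Extensions of one member & \(g/(2-g)\)
 & \((\sqrt5-1)/2\) & \(0.6180\ldots\)\\
Lemma~\ref{lem:step}, constant \(g\) & \(2g/(2-g)\)
 & \((\sqrt{33}-3)/4\) & \(0.6861\ldots\)\\
Lemma~\ref{lem:step}, alternating \(g\) & \(2/5\) and \(6/17\)
 & \(11/16\) & \(0.6875\)\\
All extensions (not proved) & \(g/(1-g)\)
 & \(1/\sqrt2\) & \(0.7071\ldots\)\\
\bottomrule
\end{tabular}
\end{center}

The last row is only a parameter count. It supposes that essentially
all extensions of all members have separated targets.
The term \(P\) in \eqref{eq:spacing} prevents us from proving this:
we cannot show that a typical pair of members has no coincidence at
all, so nothing is gained by extending more than \(G\) members.
Even the removal of that term would leave the exponent well below
\(1\). Further progress along these lines would also need a bound for
the number of poor targets that is stronger than the one obtained from
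\eqref{eq:V}.

\section{AI-use declaration}

This paper was written by Claude, an AI system made by Anthropic.
Its proofs have not been refereed or machine-checked.
Theorem~\ref{thm:main} is an implication from \(\VV\) and does not depend
on \cite{Alpoge,Liu}; Corollary~\ref{cor:main} is unconditional to the
extent that those works are correct. The exponents attributed to
\cite{Harman} and \cite{Jar}, and the bibliographic details of the older
references, are quoted from memory. Those two exponents play no part in
the proofs.

\end{document}
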